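# Dispersion for Schrödinger equations with BV coefficients: a counterexample to Banica's conjecture and the optimal decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica conjectured that the equation $i u_t+(a u_x)_x=0$ satisfies the Euclidean $L^1\to L^\infty$ bound $C|t|^{-1/2}$ for every elliptic coefficient $a$ of bounded variation. Beli, Ignat and Zuazua proved this when $\operatorname{Var}(\log a)<2\pi$ and asked whether that restriction is needed. We show that it is: the bound fails for a continuous monotone coefficient with $\operatorname{Var}(\log a)=2\pi$. We also find the estimate that replaces the conjecture. Every elliptic BV coefficient satisfies the bound $C(|t|^{-1/2}+|t|^{-\gamma})$ for some $\gamma<1$, and no single $\gamma<1$ works for all coefficients. Finally, the conjectured bound holds without any size restriction when $a'$ has no Cantor part.

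## 1. Introduction

Call $a:\mathbb R\to(0,\infty)$ *admissible* if $\operatorname{Var}(\log a)<\infty$. Equivalently, $a$ has bounded variation and a positive lower bound. Let $L_a=-\partial_x a\partial_x$ be the self-adjoint operator with form domain $H^1(\mathbb R)$, and put
$$D_a(t)=\|e^{-itL_a}\|_{L^1\to L^\infty}.$$
By complex conjugation it suffices to consider $t>0$. The question is whether
$$D_a(t)\le C_a\,t^{-1/2}\qquad\text{for all }t>0. \tag{D}$$

### Known results

- Banica [1] proved (D) for step functions with finitely many jumps and conjectured it for all admissible $a$. The conjecture is also recorded in the introduction of [3].
- Burq and Planchon [3] proved smoothing and Strichartz estimates for all admissible $a$, by a method that does not give (D).
- D'Ancona and Fanelli [5] proved $L^{p'}\to L^p$ decay for $p<\infty$, under weighted assumptions on two derivatives of the coefficient.
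- Beli, Ignat and Zuazua [2] proved (D) when $\operatorname{Var}(\log a)<2\pi$. They showed that the constant in a related estimate for the wave equation is unbounded over step functions of variation $2\pi$. They left the sharpness of their Schrödinger result as an open problem.

To my knowledge, [2] is the best previous result for general BV coefficients, even for large times. The global estimates of Frey and Schippa [8] and of Frey and Mesfun [7] for Lipschitz coefficients rely on [2] and also assume small variation.

### New results

For $V>0$, let $\mathcal P_V$ be the set of positive measures on $[0,1]$ of mass $V/4$. With the weak topology it is a compact metrizable space. For $\mu\in\mathcal P_V$ define $a_\mu$ by
$$\sigma(y)=e^{2\mu((-\infty,y])},\qquad x(y)=\int_0^y\sigma,\qquad a_\mu(x(y))=\sigma(y)^2.$$
Then $a_\mu$ is nondecreasing, equals $1$ near $-\infty$, and equals $e^V$ near $+\infty$. In particular $\operatorname{Var}(\log a_\mu)=V$. We call a property *generic* if it holds on a dense $G_\delta$ subset of $\mathcal P_V$.

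**Theorem A (the conjecture is false, and $2\pi$ is sharp).** *Let $V\ge2\pi$. For generic $\mu\in\mathcal P_V$, the coefficient $a=a_\mu$ is continuous and*
$$\limsup_{t\downarrow0}\,t^{1/2}D_a(t)=\infty.$$

**Theorem B (decay for every BV coefficient).** *For every admissible $a$ there are $C<\infty$ and $\gamma\in[\frac12,1)$ such that*
$$D_a(t)\le Ct^{-1/2}\quad(t\ge1),\qquad D_a(t)\le Ct^{-\gamma}\quad(0<t\le1).$$

By interpolation, $\|e^{-itL_a}\|_{L^{p'}\to L^p}\le Ct^{-\gamma(1-2/p)}$ for $t\le1$ and $2\le p\le\infty$. Over the class of admissible coefficients this is optimal for every $p$.

**Theorem C (optimality).** *There are absolute constants $C_*$ and $V_*$ with the following property. If $V\ge V_*$, then for generic $\mu\in\mathcal P_V$ the coefficient $a=a_\mu$ is continuous, and there are $c>0$ and $t_j\downarrow0$ such that*
$$\|e^{-it_jL_a}\|_{L^{p'}\to L^p}\ge c\,t_j^{-(1-2/p)+C_*/V}\qquad(2\le p\le\infty).$$

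So for each $p>2$ the Euclidean bound $Ct^{-(1/2-1/p)}$ fails for some admissible coefficient, although the Strichartz estimates of [3] hold for that coefficient.

**Theorem D (the obstruction is the Cantor part).** *Let $a$ be admissible. Then (D) holds in each of the following cases:*

1. *the measure $(\log a)'$ has no singular continuous part;*
2. *the singular part of $(\log a)'$ has total variation less than $2\pi$.*

Case 1 includes the coefficients of [1], and case 2 includes those of [2].

For $-\sum_j\partial_j a_j(x_j)\partial_j$ on $\mathbb R^d$ the Schrödinger kernel is a product of one-dimensional kernels. Theorem D therefore gives the $t^{-d/2}$ estimate of [8] for all admissible Lipschitz $a_j$, with no smallness assumption. We do not determine the best exponent $\gamma$ for a given value of the variation.

### Method

The key idea of Frey and Schippa [8] is to replace Fourier inversion by the Phillips calculus. For the Schrödinger group this reads
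$$e^{-itL}=(4\pi it)^{-1/2}\int_{\mathbb R}e^{is^2/4t}\cos(s\sqrt L)\,ds.$$
Taking absolute values reduces (D) to an $L^1_s$ bound for the wave kernel.

We use the same representation but keep the oscillation of $e^{is^2/4t}$. In a layered medium, $s$ is a linear form in the numbers of crossings of the layers. Hence $s^2/4t$ is a quadratic form in these numbers, and we can prescribe it modulo $2\pi$. This turns the representation into a tool for lower bounds.

The underlying obstruction is the Wiener–Pitt phenomenon [12]. Wiener's lemma was used for dispersive estimates in [1, 9]. Other borrowed ideas are credited where they occur.

## 2. The kernel

Let $\mathcal B$ be the Banach algebra of functions $\hat\tau(k)=\int e^{iks}d\tau(s)$, where $\tau$ is a finite complex measure, with norm $\|\hat\tau\|_{\mathcal B}=\|\tau\|$.

### 2.1. Transfer matrices

For admissible $a$ put
$$y=\int_0^xa^{-1/2},\qquad \sigma(y)=a(x)^{1/2},\qquad \mu=\tfrac12\partial_y\log\sigma.$$
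The change of variables is bi-Lipschitz, and
$$dx=\sigma\,dy,\qquad L_a=-\sigma^{-1}\partial_y\sigma\partial_y,\qquad \|\mu\|=\tfrac14\operatorname{Var}(\log a).$$
It preserves the decomposition of a measure into absolutely continuous, atomic and singular continuous parts.

Write $y_{(1)}\le\dots\le y_{(n)}$ for the increasing rearrangement of $(y_1,\dots,y_n)$. For real $k$ define
$$J_y=\begin{pmatrix}0&e^{-2iky}\\ e^{2iky}&0\end{pmatrix},\qquad M[\mu](k)=\sum_{n\ge0}\frac1{n!}\int J_{y_{(n)}}\cdots J_{y_{(1)}}\,d\mu^{\otimes n}. \tag{1}$$
The entries of the $n$-th term have $\mathcal B$-norm at most $\|\mu\|^n/n!$.

Put $\alpha=M[\mu]_{22}$. With $\Lambda_n=y_{(n)}-y_{(n-1)}+\dots+y_{(2)}-y_{(1)}\ge0$, we have
$$\alpha(k)=\sum_{n\text{ even}}\frac1{n!}\int e^{2ik\Lambda_n}\,d\mu^{\otimes n}. \tag{2}$$
This formula defines $\alpha$ for $\operatorname{Im}k\ge0$.

Let $M^-=M[\mu|_{(-\infty,y]}]$ and $M^+=M[\mu|_{(y,\infty)}]$, and set
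$$u_-(y,k)=\sigma(y)^{-1/2}\big(e^{iky}M^-_{12}+e^{-iky}M^-_{22}\big),$$
$$u_+(y,k)=\sigma(y)^{-1/2}\big(e^{iky}M^+_{22}-e^{-iky}M^+_{21}\big).$$
Then
$$\sup_y\|u_\pm(y,\cdot)\|_{\mathcal B}<\infty. \tag{3}$$

**Lemma 1.** *(a) $|\alpha(k)|\ge1$ for $\operatorname{Im}k\ge0$.*

*(b) For $\operatorname{Re}z>0$, the kernel of $e^{-zL_a}$ with respect to $dx$ is symmetric. For almost all $y'<y$ it equals*
$$\frac1{2\pi}\int_{\mathbb R}e^{-zk^2}\,\frac{u_-(y',k)\,u_+(y,k)}{\alpha(k)}\,dk.$$

*Proof.* First suppose that $\mu$ has a density $\mu(y)\in C_c^\infty$. Substitute
$$u=\sigma^{-1/2}(A+B),\quad \sigma u'=ik\sigma^{1/2}(A-B),\quad A=e^{iky}w_1,\quad B=e^{-iky}w_2.$$
The equation $L_au=k^2u$ becomes $A'=ikA+\mu B$ and $B'=-ikB+\mu A$. Equivalently, $w'=\mu J_yw$. The Dyson series of this trace-free system is (1), so $\det M=1$.

Thus $u_-$ is the solution with $w=(0,1)$ near $-\infty$, and $u_+$ is the solution with $w=(1,0)$ near $+\infty$.

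If $\eta=\operatorname{Im}k\ge0$, then
$$(|B|^2-|A|^2)'=2\eta(|B|^2+|A|^2).$$
Hence $e^{-2\eta y}(|B|^2-|A|^2)$ is nondecreasing. For $u_-$ it equals $1$ near $-\infty$ and is at most $|\alpha|^2$ near $+\infty$. This proves (a).

Evaluating near $+\infty$ gives $\sigma(u_-u_+'-u_-'u_+)=2ik\alpha$. So $(L_a-k^2)^{-1}$ has kernel $g/(-2ik)$, where $g=u_-(y')u_+(y)/\alpha$. The function $g$ is continuous up to the real axis, including $k=0$, and $g(-k)=\overline{g(k)}$ there. Stone's formula gives (b).

For general $\mu$, let $\mu_j$ be a mollification of $\mu|_{[-j,j]}$ at scale $1/j$. Let $a_j$ be the corresponding coefficient, with $a_j(-\infty)=a(-\infty)$. The integrands in (1) and (2) are bounded and continuous. By dominated convergence, $\alpha_j\to\alpha$ pointwise, which gives (a).

In the same way $\sigma_j(y_j)\to\sigma(y)$ and $u_{\pm,j}(y_j,k)\to u_\pm(y,k)$ boundedly, whenever $y_j\to y$ and $\mu(\{y\})=0$. The changes of variables converge locally uniformly. So the kernels in (b) converge boundedly almost everywhere, and $a_j\to a$ almost everywhere with uniform ellipticity. The identity
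$$(L_{a_j}+1)^{-1}-(L_a+1)^{-1}=(L_{a_j}+1)^{-1}\partial_x(a_j-a)\partial_x(L_a+1)^{-1}$$
then gives strong resolvent convergence. Hence $e^{-zL_{a_j}}\to e^{-zL_a}$ strongly, and (b) follows. ∎

The function $g$ is twice the one-sided Fourier transform in $s$ of the kernel of $\cos(s\sqrt{L_a})$. We use the Phillips representation through the identity
$$\frac1{2\pi}\int e^{-zk^2+ikX}\hat\tau(k)\,dk=(4\pi z)^{-1/2}\int e^{-(X+s)^2/4z}\,d\tau(s),\qquad \operatorname{Re}z>0. \tag{4}$$

### 2.2. Oscillatory integrals

For bounded $F$ define
$$\mathcal N_t(F)=\sup_{0<\epsilon\le1,\ X\in\mathbb R}\Big|\frac1{2\pi}\int e^{-(\epsilon+it)k^2+ikX}F(k)\,dk\Big|.$$
By Fubini's theorem and (4), for $G\in\mathcal B$,
$$\mathcal N_t(GF)\le\|G\|_{\mathcal B}\,\mathcal N_t(F),\qquad \mathcal N_t(G)\le t^{-1/2}\|G\|_{\mathcal B}. \tag{5}$$
Since $e^{-(\epsilon+it)L_a}\to e^{-itL_a}$ strongly, Lemma 1 and (3) give
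$$D_a(t)\le C_a\,\mathcal N_t(1/\alpha). \tag{6}$$

Write $C^r_b$ for the functions whose derivatives up to order $r$ are bounded and continuous.

**Lemma 2.** *For $F\in C_b^2(\mathbb R)$, the limit as $\epsilon\downarrow0$ of the expression inside the modulus in $\mathcal N_t(F)$ equals $e^{iX^2/4t}S_t\big(F(\cdot+X/2t)\big)$, where $S_t$ is a linear functional. Moreover,*
$$|S_t(F)|+\mathcal N_t(F)\le C\max(t^{-1/2},t^{-1})\,\|F\|_{C^2_b}.$$
*The functional $S_t$ is continuous under bounded pointwise convergence of $F,F',F''$.*

*Proof.* Let $r=\max(t^{-1/2},t^{-1})$. Let $\chi_r=\chi(\cdot/r)$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Put $\mathcal Lg=\partial_k\big(g/(2itk)\big)$ and define
$$S_t(F)=\frac1{2\pi}\int e^{-itk^2}\Big[\chi_rF+\mathcal L^2\big((1-\chi_r)F\big)\Big]dk.$$
The bracket is bounded by
$$C\|F\|_{C_b^2}\Big(\mathbf 1_{|k|\le2r}+t^{-2}k^{-2}(1+r^{-2})\mathbf 1_{|k|\ge r}\Big).$$
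The integral of this majorant is at most $Cr\|F\|_{C^2_b}$. This gives the bound for $S_t$ and its continuity.

Put $F_\epsilon=e^{-\epsilon k^2}F$. Completing the square and integrating by parts twice shows that the regularized integral equals $e^{iX^2/4t}S_t(F_\epsilon(\cdot+X/2t))$. Finally, $\|F_\epsilon\|_{C^2_b}\le C\|F\|_{C^2_b}$, and $F_\epsilon\to F$ pointwise together with two derivatives. ∎

### 2.3. The transmitted wave

Let $\mu\in\mathcal P_V$. Then $0\le\Lambda_n\le1$ in (2). Since $|\alpha|\ge1$, the function $T=1/\alpha$ is bounded in $C_b^3(\mathbb R)$, uniformly in $\mu$. For each $k$, the value $T(k)$ and its derivatives depend continuously on $\mu$. Put
$$I_\mu(t,X)=S_t\big(T(\cdot+X/2t)\big),\qquad E_\mu(t)=\sup_{X>1}|I_\mu(t,X)|.$$
By Lemma 2, $I_\mu(t,X)$ is continuous in $\mu$ and in $X$. Hence **$E_\mu(t)$ is lower semicontinuous in $\mu$** for each $t$.

For $y'<0$ and $y>1$ we have $u_-(y')u_+(y)=e^{-V/4}e^{ik(y-y')}$. In this region the kernel of $e^{-itL_{a_\mu}}$ is therefore
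$$e^{-V/4}\,e^{i(y-y')^2/4t}\,I_\mu(t,y-y'). \tag{7}$$
In particular,
$$D_{a_\mu}(t)\ge e^{-V/4}E_\mu(t). \tag{8}$$

## 3. Step coefficients

Let $\mu=\sum_{j=1}^Nh_j\delta_{y_j}$ with $h_j$ real and $y_1<\dots<y_N$. Put $\ell_j=2(y_{j+1}-y_j)$ and $J=J_0$. The multinomial theorem gives
$$M[\mu]=e^{h_NJ_{y_N}}\cdots e^{h_1J_{y_1}}.$$
Since $J_y=\operatorname{diag}(e^{-2iky},1)\,J\operatorname{diag}(e^{2iky},1)$, we obtain $\alpha(k)=\mathcal A(e^{ik\ell_1},\dots,e^{ik\ell_{N-1}})$, where
$$\mathcal A(z)=\big[e^{h_NJ}Z_{N-1}e^{h_{N-1}J}\cdots Z_1e^{h_1J}\big]_{22},\qquad Z_j=\operatorname{diag}(z_j,1). \tag{9}$$

The matrices $e^{hJ}$ preserve the form $|w_2|^2-|w_1|^2$, and $Z_j$ does not decrease it when $|z_j|\le1$. So the polynomial $\mathcal A$ satisfies $|\mathcal A|\ge1$ on the closed polydisc. Consequently
$$1/\mathcal A(z)=\sum_{m\in\mathbb N_0^{N-1}}c_mz^m,\qquad \sum_m|c_m|<\infty.$$
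The coefficients $c_m$ depend only on $h_1,\dots,h_N$. Define
$$W_\mu(t)=\max_{|z_1|=\dots=|z_{N-1}|=1}\Big|\sum_mc_m\,z^m\,e^{i(m\cdot\ell)^2/4t}\Big|. \tag{10}$$
For fixed $t$ and fixed $h_j$, this is continuous in $\ell$.

**Lemma 3.** *Suppose also that $\mu\in\mathcal P_V$ and that the $\ell_j$ are linearly independent over $\mathbb Q$. Then $E_\mu(t)=(4\pi t)^{-1/2}W_\mu(t)$.*

*Proof.* By (4),
$$|I_\mu(t,X)|=(4\pi t)^{-1/2}\Big|\sum_m c_me^{iX\,m\cdot\ell/2t}e^{i(m\cdot\ell)^2/4t}\Big|.$$
By Kronecker's theorem, the points $(e^{iX\ell_j/2t})_j$ with $X>1$ are dense in the torus. ∎

Put $\rho_j=\tanh h_j$. Then $\mathcal A=d_N\prod_j\cosh h_j$, where $g_0=0$, $d_0=1$, $z_0=1$ and
$$g_j=z_{j-1}g_{j-1}+\rho_jd_{j-1},\qquad d_j=d_{j-1}+\rho_jz_{j-1}g_{j-1}. \tag{11}$$

Let $\|\cdot\|_1$ denote the sum of the moduli of the Taylor coefficients in $z$. The next lemma uses the tangent addition argument of [2].

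**Lemma 4.** *Let the $\rho_j$ in (11) be arbitrary complex numbers, and put $\theta_j=\sum_{i\le j}|\rho_i|$. If $\theta_N<\pi/2$, then $\|1/d_N\|_1\le1/\cos\theta_N$.*

*Proof.* We show by induction that $d_j$ is invertible, that $\|1/d_j\|_1\le1/\cos\theta_j$, and that $\|g_j/d_j\|_1\le\tan\theta_j$. With $r=z_{j-1}g_{j-1}/d_{j-1}$ we have
$$d_j=d_{j-1}(1+\rho_jr),\qquad \frac{g_j}{d_j}=\frac{r+\rho_j}{1+\rho_jr}.$$
Since $|\rho_j|\le\tan|\rho_j|$, the Neumann series gives
$$\|(1+\rho_jr)^{-1}\|_1\le\frac1{1-\tan|\rho_j|\tan\theta_{j-1}}=\frac{\cos|\rho_j|\cos\theta_{j-1}}{\cos\theta_j}.$$
Both bounds follow, the second from the addition formula for the tangent. ∎

## 4. The upper bounds

### Proof of Theorem B

We adapt Newman's proof of Wiener's lemma [11] and combine it with the three lines theorem. The zero-free strip used below is related to the exponential decay proved in [6].

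By (2), $\alpha=\hat\tau$ for a finite measure $\tau$ on $[0,\infty)$. By Lemma 1,
$$|\tau(\{0\})|=\lim_{\beta\to\infty}|\alpha(i\beta)|\ge1.$$
Choose $S$ with $|\tau|((S,\infty))\le1/8$. Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ is the transform of $\tau|_{[0,S]}$.

The function $\alpha_0$ is entire, $|\alpha_0|\ge7/8$ for $\operatorname{Im}k\ge0$, and $\alpha_0'$ is bounded for $|\operatorname{Im}k|\le1$. So there is $\eta>0$ such that $|\alpha_0|\ge1/2$ for $\operatorname{Im}k\ge-2\eta$.

Put $F_n=\alpha_0^{-n-1}$. Cauchy's estimates give $\|F_n(\cdot+\zeta)\|_{C_b^2}\le C2^n$ for $\operatorname{Im}\zeta\ge-\eta$. By Lemma 2,
$$\mathcal N_t(F_n(\cdot+\zeta))\le C2^n\max(t^{-1/2},t^{-1})\qquad(\operatorname{Im}\zeta\ge-\eta). \tag{12}$$

Next choose $\beta>0$ with $\int_{(0,S]}e^{-\beta s}d|\tau|(s)\le1/2$. If $\operatorname{Im}\zeta=\beta$, a Neumann series gives $\|1/\alpha_0(\cdot+\zeta)\|_{\mathcal B}\le2$. By (5),
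$$\mathcal N_t(F_n(\cdot+\zeta))\le2^{n+1}t^{-1/2}\qquad(\operatorname{Im}\zeta=\beta). \tag{13}$$

For fixed $\epsilon$ and $X$, the function
$$\zeta\mapsto\int e^{-(\epsilon+it)k^2+ikX}F_n(k+\zeta)\,dk$$
is bounded and holomorphic for $\operatorname{Im}\zeta>-2\eta$. Apply the three lines theorem on $-\eta\le\operatorname{Im}\zeta\le\beta$, using (12) and (13). For $t\le1$ this gives
$$\mathcal N_t(F_n)\le C2^nt^{-\gamma},\qquad \gamma=1-\frac{\eta}{2(\eta+\beta)}<1.$$
For $t\ge1$, (12) gives $\mathcal N_t(F_n)\le C2^nt^{-1/2}$.

The series $1/\alpha=\sum_n(-\alpha_1)^nF_n$ converges uniformly on $\mathbb R$. By (5),
$$\mathcal N_t(1/\alpha)\le\sum_n8^{-n}\mathcal N_t(F_n).$$
The theorem now follows from (6). ∎

### Proof of Theorem D

By (5) and (6), it suffices to show that $1/\alpha\in\mathcal B$. We use two classical forms of Wiener's lemma (see [4, 12]):

- If $\tau$ is a finite atomic measure and $\inf_{\mathbb R}|\hat\tau|>0$, then $1/\hat\tau\in\mathcal B$.
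- If $f\in L^1$ and $1+\hat f$ has no real zero, then $1/(1+\hat f)\in\mathcal B$.

Write $\mu=\mu_{ac}+\mu_s$ and put $\alpha_s=M[\mu_s]_{22}$. By Lemma 1, $|\alpha_s|\ge1$. We first show that $1/\alpha_s\in\mathcal B$.

In case 1, $\mu_s$ is atomic. By (2), $\alpha_s$ is the transform of an atomic measure, so the first form of Wiener's lemma applies.

In case 2, $\|\mu_s\|<\pi/2$. Let $\nu_j$ be the image of $\mu_s|_{[-j,j]}$ under $y\mapsto\lfloor jy\rfloor/j$. By Lemma 4,
$$\|1/M[\nu_j]_{22}\|_{\mathcal B}\le1/\cos\|\mu_s\|.$$
By (2), these functions converge pointwise to $1/\alpha_s$. Weak-* compactness of bounded sets of measures gives $1/\alpha_s\in\mathcal B$.

Now $\mu^{\otimes n}-\mu_s^{\otimes n}$ is a sum of product measures, each with at least one factor $\mu_{ac}$. As a function of any one variable, $\Lambda_n$ is piecewise linear with slopes $\pm1$. So the image of each such product measure under $\Lambda_n$ is absolutely continuous.

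By (2), $\alpha-\alpha_s$ is therefore the transform of an $L^1$ function. Since $L^1$ is an ideal in the measure algebra, $\alpha/\alpha_s=1+\hat f$ with $f\in L^1$. This function has no real zero, so $1/\alpha\in\mathcal B$. ∎

## 5. Proof of Theorem A

Put $v=V/4\ge\pi/2$. The sets
$$\mathcal U_n=\{\mu\in\mathcal P_V:\ t^{1/2}E_\mu(t)>n\text{ for some }t<1/n\}$$
are open by lower semicontinuity. We show that they are dense.

Let $\mathcal O\subset\mathcal P_V$ be open and nonempty. Approximate one of its elements by equal atoms placed at quantiles. For every large $N$ this gives a measure
$$\mu_N=h\sum_{j=1}^N\delta_{y_j}\in\mathcal O,\qquad h=v/N.$$
After a small perturbation, $y_1<\dots<y_N$ and the $\ell_j$ are algebraically independent over $\mathbb Q$. By Lemma 3 it suffices to prove that
$$\lim_{N\to\infty}\ \limsup_{t\downarrow0}W_{\mu_N}(t)=\infty. \tag{14}$$

**Step 1: prescribing the quadratic phase.** With the convention $m_0=m_N=0$, put
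$$q(m)=\sum_{j=1}^N(m_j-m_{j-1})^2.$$
The coefficients $\ell_i^2$ and $2\ell_i\ell_j$ ($i<j$) of the quadratic form $(m\cdot\ell)^2$ are linearly independent over $\mathbb Q$. By Kronecker's theorem there is a sequence $t\downarrow0$ along which the coefficients of $(m\cdot\ell)^2/4t$ converge modulo $2\pi$ to those of $\frac\pi2q(m)$. Along this sequence,
$$e^{i(m\cdot\ell)^2/4t}\to i^{q(m)}\qquad\text{for every }m.$$

Fix $0<\theta<\pi/2$, and put $K=\lfloor\theta/h\rfloor<N$. By the maximum principle, $W_{\mu_N}(t)$ bounds the sum in (10) on the whole closed polydisc. Take $z_j=1$ for $j<K$ and $z_j=0$ for $j\ge K$. When $z_j=0$ for $j\ge K$, (11) gives $d_N=d_K$.

Let $\Theta$ be the linear functional on absolutely convergent power series defined by $\Theta(z^m)=i^{q(m)}$. It has norm $1$. Dominated convergence gives
$$\limsup_{t\downarrow0}W_{\mu_N}(t)\ge(\cosh h)^{-N}\,|\Theta(1/d_K)|. \tag{15}$$
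Note that $(\cosh h)^N\to1$ as $N\to\infty$.

**Step 2: $\Theta(1/d_K)\to1/\cos\theta$ as $N\to\infty$.** Put $\rho=\tanh h$, so that $K\rho\le\theta$ and $K\rho\to\theta$. Expanding (11) gives
$$d_K=\sum_{S\subset\{1,\dots,K\},\ |S|\text{ even}}\rho^{|S|}z^{m(S)}.$$
Here, for $S=\{s_1<\dots<s_{2p}\}$, the multi-index $m(S)$ is the indicator of $[s_1,s_2)\cup\dots\cup[s_{2p-1},s_{2p})$.

Hence $1/d_K=\sum_{p\ge0}\rho^{2p}\Pi_p$, where
$$\Pi_p=\sum_{r\ge0}(-1)^r\sum_{(S_1,\dots,S_r)}z^{m(S_1)+\dots+m(S_r)}.$$
The inner sum runs over tuples of nonempty sets of even size with $\sum_i|S_i|=2p$.

Fix $\theta'\in(\theta,\pi/2)$. Regard $\rho$ as a complex variable, and apply Lemma 4 and Cauchy's estimate on the circle of radius $\theta'/K$. This gives
$$\|\rho^{2p}\Pi_p\|_1\le\frac{(\theta/\theta')^{2p}}{\cos\theta'}$$
uniformly in $N$. We may therefore pass to the limit for each $p$ separately.

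The difference $m(S)_j-m(S)_{j-1}$ equals $\pm1$ for $j\in S$ and vanishes otherwise. So if $S_1,\dots,S_r$ are pairwise disjoint, then $q\big(\sum_i m(S_i)\big)=2p$. On the corresponding monomial, $\Theta$ takes the value $(-1)^p$.

The number of tuples with prescribed sizes $|S_i|=2p_i$ is $(1+o(1))K^{2p}/\prod_i(2p_i)!$. All but $O_p(K^{2p-1})$ of them are pairwise disjoint. Therefore
$$\rho^{2p}\,\Theta(\Pi_p)\longrightarrow\sum_{r\ge0}(-1)^r\sum_{\substack{p_1+\dots+p_r=p\\ p_i\ge1}}\ \prod_{i=1}^r\frac{(-1)^{p_i}\theta^{2p_i}}{(2p_i)!}.$$
The right side is the term of degree $2p$ in the Taylor series of $1/\cos\theta$. Summing over $p$ completes Step 2.

**Step 3: conclusion.** By (15), the lower limit in $N$ of the quantity in (14) is at least $1/\cos\theta$. Letting $\theta\uparrow\pi/2$ proves (14). So each $\mathcal U_n$ is open and dense.

For any $V$, the measures all of whose atoms have mass less than $1/n$ also form an open dense set. Openness follows from compactness of $[0,1]$, and density from the measures $\mu_N$. Thus a generic $\mu$ has no atoms, and then $a_\mu$ is continuous.

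Baire's theorem and (8) finish the proof. ∎

## 6. Proof of Theorem C

We build a cavity from two strong mirrors with a weak scatterer between them. The phase accumulated over many round trips will cancel the dispersive phase on a large set of frequencies. The use of exponentials with large Fourier algebra norm is in the spirit of [10].

Write $\mathrm e(x)=e^{2\pi ix}$. For a function $f(r)=\sum_{j=0}^{P-1}f_j\,\mathrm e(jr/P)$ on $\mathbb Z_P$, put $\|f\|_A=\sum_j|f_j|$. This is a Banach algebra norm, invariant under complex conjugation.

### 6.1. Two lemmas on $\mathbb Z_P$

The first lemma shows that, on a large set, a quadratic phase agrees with a function of norm $O(\log P)$. It uses a digit expansion like the one behind the fast Fourier transform.

**Lemma 5.** *Let $b\ge2$ and $n\ge1$ be integers, and let $P=2b^n$. There are real functions $\Phi$ and $G$ on $\mathbb Z_P$ such that*
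$$\|\Phi\|_A\le bn/8,\qquad \|G\|_A\le1,\qquad \sum_rG(r)\ge4^{-n-1}P,$$
*and $\Phi(r)\equiv r^2/(2P)\pmod 1$ whenever $G(r)\ne0$.*

*Proof.* Let $\chi(x)=(1-4\operatorname{dist}(x,\mathbb Z))_+$. Its Fourier coefficients are nonnegative and sum to $1$, and its mean is $1/4$.

Let $\psi$ be the 1-periodic function equal to $x$ on $[-\frac14,\frac14]$ and to $\frac12-x$ on $[\frac14,\frac34]$. The moduli of its Fourier coefficients sum to $1/4$.

Put $u_j(r)=\psi(r/(2b^j))$ and
$$G(r)=\prod_{j=0}^n\chi\Big(\frac r{2b^j}\Big),\qquad \Phi=\sum_{j=1}^n(bu_j-u_{j-1})\,u_{n+1-j}.$$
Then $\|G\|_A\le1$ and $\|\Phi\|_A\le n(b+1)/16\le bn/8$. By positivity of the Fourier coefficients, the mean of $G$ is at least $4^{-n-1}$.

Suppose that $G(r)\neq0$. Then $r=2s$ is even, $u_0=0$, and $u_j\equiv s/b^j\pmod1$ for all $j$. So the numbers $\xi_j=bu_j-u_{j-1}$ are integers, and $\sum_{j=1}^n\xi_jb^{j-1}=b^nu_n$. Modulo 1,
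$$\Phi(r)\equiv\sum_{j=1}^n\frac{\xi_j\,s}{b^{n+1-j}}=s\,u_n\equiv\frac{s^2}{b^n}=\frac{r^2}{2P}.$$
This proves the lemma. ∎

**Lemma 6.** *If $\|\phi\|_A\le1/2$, there are $\omega_0,\dots,\omega_{4P-1}\ge0$ with sum $1$ such that*
$$\phi(r)=\sum_{j=0}^{4P-1}\omega_j\,\mathrm e\Big(\frac{j(4r+1)}{4P}\Big)\qquad(r\in\mathbb Z_P).$$

*Proof.* Replacing $j$ by $j+P$ multiplies the exponential by $i$. For $0\le j<P$, write
$$\phi_j\,\mathrm e\big(-j/(4P)\big)=\sum_{l=0}^3i^l\omega_{j+lP}$$
with nonnegative weights of sum at most $2|\phi_j|$. This represents $\phi$ with total weight at most $1$. Distribute the remaining weight equally among the indices $0,P,2P,3P$. This does not change the function. ∎

### 6.2. The cavity

Let $V$ be large. Define $b$, $\delta$, $H$ and $\rho$ by
$$b=\lfloor e^{V/12}\rfloor,\qquad \delta=1/b,\qquad 2H+\delta=V/4,\qquad \rho=\tanh H.$$
For large $V$ we have $1-\rho\le2e^{-2H}\le\delta^2$.

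**Proposition 7.** *There is an absolute constant $C_1$ such that the following holds for all sufficiently large $V$, with $\varepsilon=C_1/V$. For every $t_0>0$, the set*
$$\{\mu\in\mathcal P_V:\ E_\mu(t)>t^{-1+\varepsilon}\text{ for some }t<t_0\}$$
*is open and dense.*

*Proof.* Openness follows from lower semicontinuity. To prove density, let $\mathcal O$ be an open neighbourhood of some $\mu_0\in\mathcal P_V$.

**Step 1: construction.** Split $\mu_0$ from left to right into three parts of masses $H,\delta,H$, dividing atoms if necessary. For a large integer $Q$, push these parts forward by
$$y\mapsto\frac{\lfloor(Q-2)y\rfloor+l}{Q},\qquad l=0,1,2\text{ respectively}.$$
This gives measures $\mu_{\rm L},\mu_{\rm M},\mu_{\rm R}$ on $Q^{-1}\mathbb Z\cap[0,1]$. Their supports are ordered from left to right and separated by at least $1/Q$.

For a probability measure $\omega$ on $[0,1/Q)$, put
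$$\nu=\mu_{\rm M}*\omega,\qquad \mu=\mu_{\rm L}+\nu+\mu_{\rm R}.$$
The measure $\mu$ arises from $\mu_0$ by moving mass a distance at most $4/Q$. Fix $Q$ so large that $\mu\in\mathcal O$ for every such $\omega$.

Let $n$ be large, and set
$$P=2b^n,\qquad R=b^2n,\qquad t=\frac1{16\pi PQ^2},\qquad k_r=\pi Q(4r+1).$$
Take $\Phi$ and $G$ from Lemma 5. The function $\phi=i\pi\Phi/(bn)$ satisfies $\|\phi\|_A\le\pi/8<1/2$. Take its weights $\omega_j$ from Lemma 6, and let $\omega$ give mass $\omega_j$ to the point $j/(4PQ)$.

At $y=j/(4PQ)$ we have $e^{2ik_ry}=\mathrm e\big(j(4r+1)/(4P)\big)$. As a function of $r\in\mathbb Z_P$ this has $A$-norm $1$, and it equals $1$ when $y\in Q^{-1}\mathbb Z$. Consequently
$$M[\mu_{\rm L}](k_r)=M[\mu_{\rm R}](k_r)=e^{HJ},$$
and
$$f(r):=\int e^{2ik_ry}\,d\nu(y)=\delta\,\phi(r)=\frac{i\pi\Phi(r)}{R}.$$
By (1),
$$M[\nu](k_r)=\begin{pmatrix}1&\bar f\\ f&1\end{pmatrix}+O(\delta^2),\qquad \|f\|_A\le\delta. \tag{16}$$
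Here and in Step 2, $O(\cdot)$ refers to the $A$-norm in $r$, with an absolute constant.

**Step 2: the $R$-th round trip.** Apply Section 3 to the finite atomic measure $\mu$. Let $j_0$ be the index of the last atom of $\mu_{\rm L}$, and put
$$F(r)=\sum_{m:\ m_{j_0}=R}c_m\,e^{ik_r\,m\cdot\ell}.$$
This is the coefficient of $\zeta^R$ in $1/\mathcal A(z)$, when $z_{j_0}=\zeta e^{ik_r\ell_{j_0}}$ and $z_j=e^{ik_r\ell_j}$ for $j\ne j_0$.

Write $M=M[\nu](k_r)$. Since diagonal matrices commute, (9) gives, for this choice of $z$,
$$\mathcal A(z)=\big[e^{HJ}M\operatorname{diag}(\zeta,1)\,e^{HJ}\big]_{22}=(U_0+\zeta U_1)\cosh^2H.$$
By (16) and the bound $1-\rho\le\delta^2$,
$$U_0=M_{22}+\rho M_{12}=1+\bar f+O(\delta^2),$$
$$U_1=\rho^2M_{11}+\rho M_{21}=1+f+O(\delta^2).$$

For small $\delta$, the logarithmic series gives $U_0=\exp(\bar f+O(\delta^2))$ and $U_1=\exp(f+O(\delta^2))$. Moreover $R(f-\bar f)=2\pi i\Phi$ and $R\delta^2=n$. Therefore
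$$F=\frac{(-1)^R}{\cosh^2H}\,\frac{U_1^R}{U_0^{R+1}}=\frac{(-1)^R}{\cosh^2H}\,\mathrm e(\Phi)\exp(\mathcal E),\qquad \|\mathcal E\|_A\le C_0n, \tag{17}$$
where $C_0$ is absolute.

**Step 3: testing $W_\mu$.** We claim that every function $\Gamma$ on $\mathbb Z_P$ satisfies
$$\Big|\sum_{r\in\mathbb Z_P}\Gamma(r)\,\mathrm e\Big(-\frac{r^2}{2P}\Big)F(r)\Big|\le\sqrt P\,\|\Gamma\|_A\,W_\mu(t). \tag{18}$$
It suffices to treat $\Gamma(r)=\mathrm e(lr/P)$ for an integer $l$.

Since $P$ is even, $\mathrm e(-r^2/(2P))$ is $P$-periodic. Completing the square gives, for integers $s$,
$$\sum_{r\in\mathbb Z_P}\mathrm e\Big(-\frac{r^2}{2P}+\frac{sr}P\Big)=\mathfrak g\;\mathrm e\Big(\frac{s^2}{2P}\Big),$$
where $\mathfrak g$ does not depend on $s$. Parseval's identity gives $|\mathfrak g|=\sqrt P$.

Write $m\cdot\ell=s(m)/(2PQ)$, where $s(m)$ is an integer-valued linear form. Then
$$e^{ik_rm\cdot\ell}=\mathrm e\Big(\frac{s(m)r}P+\frac{s(m)}{4P}\Big),\qquad e^{i(m\cdot\ell)^2/4t}=\mathrm e\Big(\frac{s(m)^2}{2P}\Big).$$
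So the left side of (18) equals
$$\sqrt P\,\Big|\sum_{m_{j_0}=R}c_m\,\mathrm e\Big(\frac{(4l+1)s(m)}{4P}\Big)\,e^{i(m\cdot\ell)^2/4t}\Big|.$$
The middle factor has the form $z^m$ with all $|z_j|=1$. Restricting to $m_{j_0}=R$ amounts to taking a Fourier coefficient in the variable $z_{j_0}$, which does not increase the supremum norm. This proves (18).

Apply (18) with $\Gamma=G\exp(-\mathcal E)$, which has $A$-norm at most $e^{C_0n}$. By (17) and Lemma 5,
$$\frac{4^{-n-1}P}{\cosh^2H}\le\sqrt P\,e^{C_0n}\,W_\mu(t).$$
Thus
$$W_\mu(t)\ge c_V\,P^{1/2-\varepsilon_0},\qquad \varepsilon_0=\frac{C_0+\log4}{\log b}.$$
Choose the absolute constant $C_1$ so that $2\varepsilon_0\le C_1/V=\varepsilon$ for all large $V$.

**Step 4: perturbation.** Keep $t$ fixed and move the atoms of $\mu$ slightly. We obtain $\mu'\in\mathcal O$ with rationally independent gaps and $W_{\mu'}(t)\ge\frac12W_\mu(t)$. Since $P=(16\pi Q^2t)^{-1}$, Lemma 3 gives
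$$E_{\mu'}(t)\ge c_{V,Q}\,t^{-1+\varepsilon_0}.$$
The constant does not depend on $n$, and $t\to0$ as $n\to\infty$. So for large $n$ we have $t<t_0$ and $E_{\mu'}(t)>t^{-1+\varepsilon}$. ∎

### 6.3. The $L^{p'}\to L^p$ lower bound

By Proposition 7 and Baire's theorem, a generic $\mu$ has no atoms and satisfies $E_\mu(t)>t^{-1+\varepsilon}$ along a sequence $t\downarrow0$. Fix such a $t\le1$, and choose $X_0>1$ with $|I_\mu(t,X_0)|>t^{-1+\varepsilon}$. Constants below depend only on $V$.

Since $T\in C_b^3$, Lemma 2 gives
$$|I_\mu(t,X)-I_\mu(t,X_0)|\le Ct^{-2}|X-X_0|.$$
Let $\Delta=c\,t^{1+\varepsilon}$ with $c$ small, and consider $y\in(X_0,X_0+\Delta)$ and $y'\in(-\Delta,0)$. There we have
$$(y-y')^2=y^2+(y'^2-2X_0y')-2(y-X_0)y',$$
and the last term has modulus at most $2\Delta^2\le2c^2t$. For small $c$, the kernel (7) therefore equals
$$e^{-V/4}\,e^{iy^2/4t}\,e^{i(y'^2-2X_0y')/4t}\,I_\mu(t,X_0)\,\big(1+\vartheta(y,y')\big),\qquad|\vartheta|\le\tfrac12.$$

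Take the initial datum
$$u_0(y')=\mathbf 1_{(-\Delta,0)}(y')\,e^{-i(y'^2-2X_0y')/4t}.$$
Then $|e^{-itL_a}u_0|\ge c'\Delta\,t^{-1+\varepsilon}$ on $(X_0,X_0+\Delta)$. Since $dx$ and $dy$ are comparable,
$$\|e^{-itL_a}\|_{L^{p'}\to L^p}\ge c''\,\Delta^{2/p}\,t^{-1+\varepsilon}\ge c'''\,t^{-(1-2/p)+2\varepsilon}.$$
This proves Theorem C with $C_*=2C_1$. ∎
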